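\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\newcommand{\st}{s_\theta}
\newcommand{\ct}{c_\theta}
\newcommand{\cms}{\,{\rm cm^3/s}}
\begin{document}

\title{Pseudo-Goldstone dark matter for the cosmic ray and 95 GeV anomalies,\\
off the Higgs resonance and stable up to the Planck scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pseudo-Nambu-Goldstone dark matter can produce the galactic center gamma-ray
excess while escaping direct detection. Existing realizations rely on the
Higgs resonance, and those that also explain the 95\,GeV collider excesses
have not been shown to hold at high scales. We remove both restrictions in a
renormalizable model with a real singlet and a second doublet that couples to
$b$ quarks. The observed abundance is obtained for every dark matter mass from
40 to 65\,GeV, with no invisible Higgs decay at tree level. The present cross
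section into $b\bar b$ can be set anywhere in
$(0.7-1.6)\times10^{-26}\cms$, which reaches below the newest dwarf galaxy
limit. The gamma-ray line is over $10^3$ times weaker than for the Higgs
portal. At the same parameter points the 95\,GeV diphoton and LEP rates are
within $1\sigma$ of the data, and the electroweak vacuum is the global
minimum. Under one-loop running the potential stays bounded from below, with
all quartic couplings less than 1.4, up to the Planck mass.
\end{abstract}
\maketitle

\section{Introduction}

The GeV gamma-ray excess from the galactic center
(GC)~\cite{Goodenough,Calore} is still unexplained. If it comes from dark
matter (DM) annihilating into quarks, the mass is about $30-70$\,GeV and the
cross section is near the thermal value~\cite{Hu}. For $b\bar b$ final states
and masses of $50-65$\,GeV, the same process could give a feature in the
AMS-02 antiproton spectrum~\cite{Cholis,CT}, although correlated errors
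reduce the significance of that feature~\cite{Heisig}.

A pseudo-Nambu-Goldstone boson (pNGB) $\chi$ is a good candidate, since its
tree-level scattering on nuclei vanishes at zero momentum
transfer~\cite{Barger,Gross}. Cline and Toma~\cite{CT} showed that the minimal
pNGB model fits both signals for $m_\chi=64-67$\,GeV, just above the Higgs
resonance. They found two further uses for the radial partner of $\chi$. At a
mass of $200-600$\,GeV it stabilizes the Higgs potential. At 96\,GeV it
explains excesses seen by LEP and CMS, if one adds a colored scalar with
quartic couplings of 1.4 or more. The two uses exclude each other.

Later work on the minimal model includes a global fit~\cite{Arina}. The most
complete treatment of the anomalies is that of Biek\"otter and
Olea-Romacho~\cite{S2HDM}, who used a second doublet with a softly broken
$\mathbb Z_2$~\cite{Jiang} in place of the colored scalar. They also worked in
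the Higgs funnel, and required stability and perturbativity up to 1\,TeV.

The Higgs resonance has since become a less comfortable place. A Higgs portal
fit to the GC spectrum gives $m_\chi=37^{+8}_{-6}$\,GeV, and the accompanying
gamma-ray line is now constrained~\cite{Foster}. Dwarf galaxies bound the
$b\bar b$ cross section by $0.92\times10^{-26}\cms$ at 40\,GeV~\cite{Kim}, less
than half the thermal value. Above a resonance, however, annihilation is
faster today than at freeze-out.

Here we construct a pNGB model that does not use the Higgs resonance. It covers
$40\le m_\chi\le65$\,GeV, and throughout this range it has a subthermal cross
section today, a negligible line, a 95\,GeV scalar with the observed rates,
and a potential that is stable and perturbative up to the Planck mass. We know
of no earlier pNGB model with these properties together.

Several ingredients are borrowed. Annihilation of scalar DM through a second
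doublet was proposed for the GC excess in ref.~\cite{Okada}, without the pNGB
cancellation. The pseudoscalar version for fermionic DM remains
viable~\cite{Hu}. More general two-doublet pNGB models have been studied for
their CP violation~\cite{Darvishi,cS2HDM}. We raise the 95\,GeV diphoton rate
by lowering the $b$ coupling, as in ref.~\cite{N2HDM}, and stabilize the Higgs
quartic as in the inert doublet model~\cite{Goudelis}. What is new is a mass
matrix that separates the DM mediators from the 125 and 95\,GeV states, and the
demonstration that all requirements are then met at weak coupling.

Section~\ref{sec:model} defines the model, and section~\ref{sec:cr} derives the
abundance and the cosmic ray signal. Section~\ref{sec:stab} treats stability
and perturbativity. Section~\ref{sec:coll} covers the collider excesses and the
gamma-ray line. We conclude in section~\ref{sec:concl}. All predictions were
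evaluated by hand from the formulas given.

\section{pNGB dark matter with a bottom-philic doublet}
\label{sec:model}

Besides the standard model (SM) doublet $H=(0,(v+h)/\sqrt2)^T$ and the complex
singlet $S=(v_s+\rho+i\chi)/\sqrt2$, we introduce a real singlet $\phi$ and a
doublet $\Phi=(\Phi^+,(\eta+iA^0)/\sqrt2)^T$. Neither has a vacuum expectation
value. The only new Yukawa coupling is contained in
\begin{equation}
 {\cal L}\supset-\frac{\sqrt2\,m_b}{v}\,\bar Q_3\,(H+\zeta\Phi)\,b_R+{\rm h.c.},
\end{equation}
written in the mass basis of the down-type quarks. Define
\begin{equation}
 X=(X_h,X_\phi,X_\eta,X_\rho)=\left(\frac{|H|^2-v^2/2}{v},\ \phi,\
 \frac{H^\dagger\Phi+\Phi^\dagger H}{v},\ \frac{|S|^2-v_s^2/2}{v_s}\right),
\end{equation}
so that $X=(h,\phi,\eta,\rho)$ to first order in the fields. For a real
positive definite matrix $M^2$, the potential is
\begin{equation}
 {\cal V}=\tfrac12X^TM^2X-\tfrac12M_0^2X_\eta^2
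 +(m_\Phi^2+\lambda_3|H|^2)|\Phi|^2+\tfrac12\lambda_2|\Phi|^4
 +\tfrac14\lambda_\phi\phi^4-\tfrac14m_\chi^2(S-S^*)^2,
 \label{V}
\end{equation}
with $M_0^2\equiv M^2_{\eta\eta}=m_\Phi^2+\lambda_3v^2/2$. It is
renormalizable. The last term equals $m_\chi^2\chi^2/2$ and is the only one
that breaks the U(1) symmetry of $S$. The symmetry $S\to S^*$ makes $\chi$
stable. The CP-even mass matrix is $M^2$, while $A^0$ and $\Phi^\pm$ have mass
$M_0$.

Let $e_i$ be the unit eigenvector of $M^2$ for the state $h_i$ of mass $m_i$.
Since $X_\rho\supset\chi^2/2v_s$, the potential contains
$g_ih_i\chi^2/2$ with
\begin{equation}
 g_i=m_i^2\,e_{i\rho}/v_s .
 \label{gi}
\end{equation}
Relative to the SM, $h_i$ couples to $b$ quarks with strength
$\kappa_i^b=e_{ih}+\zeta e_{i\eta}$, and to the other fermions and to $W,Z$
with strength $e_{ih}$. In either case $\sum_ie_{i\rho}\kappa_i=0$ by
orthogonality. Scalar exchange at momentum $q$ therefore gives the factor
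\begin{equation}
 F(q^2)=\sum_i\frac{g_i\kappa_i}{m_i^2-q^2}
 =\frac{q^2}{v_s}\sum_i\frac{e_{i\rho}\kappa_i}{m_i^2-q^2},
 \label{F}
\end{equation}
which vanishes at $q^2=0$ as in ref.~\cite{Gross}. The annihilation cross
section is
\begin{equation}
 \sigma_{b\bar b}v_{\rm rel}=c_b\,|F(s)|^2,\qquad
 c_b=\frac{2\,\Gamma_{\rm SM}(h^*\to b\bar b)}{\sqrt s}
 \simeq1.25\,\frac{3\,m_b^2(\sqrt s)}{4\pi v^2}.
 \label{sv}
\end{equation}
The factor 1.25 is the QCD correction. At $\sqrt s=(80,100,130)$\,GeV we have
$c_b=(4.2,4.0,3.8)\times10^{-5}$.

These formulas show why the minimal model needs a resonance. There the
combination $\st/v_s$, with $\theta$ the mixing angle, controls both $F$ and
the invisible Higgs width
$\st^2m_1^3(1-4m_\chi^2/m_1^2)^{1/2}/32\pi v_s^2$. The limit
${\rm BR}_{\rm inv}<0.107$~\cite{inv} bounds this width by 0.49\,MeV. At
$m_\chi=50$\,GeV, with a radial mode of mass $m_\rho$, it follows that
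\begin{equation}
 \sigma_{b\bar b}v_{\rm rel}<6\times10^{-29}
 \left(\frac{m_1^2-m_\rho^2}{m_\rho^2-4m_\chi^2}\right)^2\cms .
\end{equation}
To reach $10^{-26}\cms$, $m_\rho$ must be within $2.5\%$ of $2m_\chi$.

We avoid this by giving the observed states no $\rho$ component. In the basis
$(h,\phi,\eta,\rho)$, take
\begin{equation}
 e_1=(\ct,-\st,\epsilon_1,0),\qquad e_2=(\st,\ct,\epsilon_2,0),\qquad
 n=(-\ct\epsilon_1-\st\epsilon_2,\ \st\epsilon_1-\ct\epsilon_2,\ 1,\ 0),
\end{equation}
and $\hat\rho=(0,0,0,1)$, where $\theta$ now mixes $h$ with $\phi$. The vectors
are understood to be orthonormalized; we omit the resulting
$O(\epsilon^2)$ corrections, which are below $10^{-3}$. We set
\begin{equation}
 M^2=m_1^2\,e_1e_1^T+m_2^2\,e_2e_2^T+M_0^2\,nn^T
 +\lambda_xvv_s\,(n\hat\rho^T+\hat\rho n^T)+\lambda_Sv_s^2\,\hat\rho\hat\rho^T,
 \label{M2}
\end{equation}
with $m_1=125.1$\,GeV and $m_2=95.4$\,GeV. By eq.~(\ref{gi}), $g_1=g_2=0$, so
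neither state decays to DM at tree level.

The other two states $h_{3,4}$ are mixtures of $\hat\rho$ and $n$, with angle
$\alpha$. Trading $v_s$ for the lighter mass $m_3$ gives
\begin{equation}
 m_4^2=M_0^2+\delta,\quad\lambda_Sv_s^2=m_3^2+\delta,\quad
 \sin^2\alpha=\frac{\delta}{m_4^2-m_3^2},\quad
 \delta=\frac{a\,m_3^2}{M_0^2-m_3^2-a},\quad a=\frac{\lambda_x^2v^2}{\lambda_S}.
 \label{spec}
\end{equation}
Inverting the $2\times2$ block in eq.~(\ref{F}), we find for $b$ quarks
\begin{equation}
 F(s)=-\frac{\zeta\lambda_x\,v\,s}{(m_3^2-s)(m_4^2-s)} .
 \label{Fb}
\end{equation}
The amplitudes into all other SM states carry $n_h\simeq0.015$ in place of
$\zeta$, so the annihilation is almost purely into $b\bar b$.

The coupling $\lambda_x$ multiplies $|S|^2(H^\dagger\Phi+{\rm h.c.})$. In the
type II model of ref.~\cite{S2HDM} it is $\sin\beta\cos\beta$ times a
difference of portal couplings, which cancels the enhancement
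$\zeta=\tan\beta$. In addition, $b\to s\gamma$ requires $M_0\gtrsim600$\,GeV
there. Dropping the $\mathbb Z_2$ removes both obstacles.

From now on we study the family
\begin{equation}
\begin{gathered}
 40\le m_\chi\le65\,{\rm GeV},\qquad 1.2\le r\equiv\frac{m_3}{2m_\chi}\le1.3,
 \qquad 0<\lambda_x\le0.08,\qquad M_0=m_\chi+140\,{\rm GeV},\\
 \zeta=8,\quad\lambda_S=0.14,\quad\lambda_3=0.37,\quad\lambda_2=0.02,\quad
 \lambda_\phi=0.05,\quad\st=0.3,\quad\epsilon_1=-0.0107,\quad\epsilon_2=-0.0169 .
\end{gathered}
\label{family}
\end{equation}
The relic abundance will fix $\lambda_x$, and the last three values are
explained in section~\ref{sec:coll}.

The conditions $e_{1\rho}=e_{2\rho}=0$ are a choice of parameters and do not
follow from a symmetry. The invisible Higgs width tolerates
$|e_{1\rho}|\lesssim0.05$. If $m_\chi<m_2/2$, keeping $h_2$ visible requires
$|e_{2\rho}|\lesssim0.01$. The tolerances are smaller when $2m_\chi$ is very
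near or just below $m_1$ or $m_2$, where a residual coupling would be resonant.

\section{Fitting the cosmic ray signals}
\label{sec:cr}

We use the freeze-out approximation~\cite{GS,GG}. With $x=m_\chi/T$,
\begin{equation}
 \Omega h^2=\frac{1.07\times10^9\,{\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\,J},\qquad
 J=\int_{x_f}^\infty\frac{\langle\sigma v\rangle}{x^2}\,dx,\qquad
 x_f=\ln\frac{0.038\,M_{\rm Pl}\,m_\chi\langle\sigma v\rangle}{\sqrt{g_*x_f}} .
\end{equation}
For $\sqrt{g_*}\simeq8.5$, the value $\Omega h^2=0.12$ requires
$J=8.6\times10^{-11}\,{\rm GeV}^{-2}$. This corresponds to
$2.1\times10^{-26}\cms$ for a constant cross section.

Let $(\sigma v)_0$ be eq.~(\ref{sv}) at $s=4m_\chi^2$, which is the value in
galaxies today. We expand the thermal average about threshold and add the $h_3$
pole in the narrow width approximation:
\begin{align}
 \langle\sigma v\rangle&=\int_{4m_\chi^2}^\infty\!ds\,
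 \frac{s\sqrt{s-4m_\chi^2}\,K_1(\sqrt s/T)}{16\,T\,m_\chi^4K_2^2(x)}\,
 \sigma_{b\bar b}v_{\rm rel}
 \simeq(\sigma v)_0\left(1+\frac{a_1}{x}+\frac{a_2}{x^2}+\dots\right)
 +\frac{16\pi^2r^2\,\Gamma_{\rm eff}}{m_\chi^3}\,\frac{xK_1(2rx)}{K_2^2(x)},
 \label{avg}\\
 a_1&=\frac32+\frac{3}{r^2-1}+\frac{12m_\chi^2}{m_4^2-4m_\chi^2}.\nonumber
\end{align}
Here $\Gamma_{\rm eff}=\Gamma_\chi\Gamma_b/(\Gamma_\chi+\Gamma_b)$, and the
partial widths of $h_3$ are
\begin{equation}
 \Gamma_\chi=\frac{m_3^3\cos^2\alpha}{32\pi v_s^2}\sqrt{1-r^{-2}},\qquad
 \Gamma_b=\tfrac12\,c_b\,m_3\,\zeta^2\sin^2\alpha .
\end{equation}
Because $|F(s)|$ rises between threshold and the pole, annihilation is slower
today than at freeze-out. This familiar effect of a pole above
threshold~\cite{GS} is what lowers the signal from dwarf galaxies.

Every $(m_\chi,r)$ in eq.~(\ref{family}) admits the observed abundance. To see
this, set $\lambda_x=0.08$. By eqs.~(\ref{sv}), (\ref{spec}) and (\ref{Fb}),
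$(\sigma v)_0$ is then smallest at $m_\chi=65$\,GeV and $r=1.3$, where
$|F|=7.0\times10^{-3}\,{\rm GeV}^{-1}$ and
$(\sigma v)_0=2.2\times10^{-26}\cms$. Since
$\langle\sigma v\rangle>(\sigma v)_0$, the DM is underabundant at this
coupling. As $\lambda_x\to0$ it is overabundant, and continuity gives a
solution in between.

We give the intermediate values for two solutions.
\begin{itemize}
\item At $m_\chi=50$\,GeV and $r=1.3$ one has $a_{1,2,3}\simeq7.0,\,70,\,740$,
$\Gamma_{\rm eff}=9$\,MeV and $x_f=21.6$. The two terms of eq.~(\ref{avg})
give $x_fJ\simeq(1.24+0.10)(\sigma v)_0$, so
$(\sigma v)_0\simeq1.6\times10^{-26}\cms$.
\item At $m_\chi=40$\,GeV and $r=1.2$ one has $\Gamma_{\rm eff}=0.45$\,MeV and
$x_f=22.3$. Now $x_fJ\simeq(1.35+1.75)(\sigma v)_0$, so
$(\sigma v)_0\simeq0.7\times10^{-26}\cms$.
\end{itemize}
These cross sections depend only weakly on $m_\chi$, and intermediate values of
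$r$ interpolate between them. Table~\ref{tab:dm} lists further solutions. We
estimate an error of $15\%$ in $(\sigma v)_0$ from the approximations made.

\begin{table}[t]
\begin{tabular}{|c|c||c|c|c|c|c|c||c|c|}
\hline
$m_\chi$&$r$&$m_3$&$m_4$&$M_0$&$v_s$&$\lambda_x$&$\sin^2\alpha$&$(\sigma v)_0$&$R_{\rm inv}$\\
\hline
40&1.2&96&180&180&258&0.022&0.004&0.7&1.1\\
50&1.2&120&190&190&322&0.023&0.007&0.7&1.6\\
\hline
40&1.3&104&182&180&286&0.054&0.03&1.6&7\\
50&1.3&130&193&190&361&0.057&0.06&1.6&11\\
60&1.3&156&206&200&439&0.059&0.14&1.6&19\\
65&1.3&169&214&205&482&0.061&0.23&1.6&25\\
\hline
\end{tabular}
\caption{Points with the observed relic abundance. Masses and $v_s$ are in GeV,
and $(\sigma v)_0$ is in units of $10^{-26}\cms$. The last column is
$R_{\rm inv}=\sum_{i=3,4}(\kappa_i^b)^2\,{\rm BR}(h_i\to\chi\chi)$.}
\label{tab:dm}
\end{table}

The points with $r=1.3$ and $m_\chi=50-65$\,GeV have the mass, final state and
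near-thermal rate needed for a common origin of the gamma rays and
antiprotons~\cite{Cholis,CT}. The point with $r=1.2$ and $m_\chi=40$\,GeV lies
below the dwarf and antiproton limits of ref.~\cite{Kim}, which are $0.92$ and
$1.5\times10^{-26}\cms$ at this mass, with $\chi$ making up all of the DM. For
the Milky Way halo adopted in ref.~\cite{Kim}, the dwarf limit excludes the
$68\%$ GC region of every $b\bar b$ model. A fit below that limit therefore
needs a larger GC $J$-factor, and our model does not change this.

Eq.~(\ref{avg}) assumes kinetic equilibrium, which can fail for pNGB
DM~\cite{Abe}. Inserting $F(t)$ in the momentum exchange rate of
ref.~\cite{Binder}, for relativistic $b$ quarks, gives
$\gamma\simeq7\times10^5\,(\zeta\lambda_xm_b/m_3^2m_4^2)^2\,T^{10}/m_\chi^3$.
Recoil reduces this by a factor of about 20. The result still exceeds the
Hubble rate at freeze-out by roughly two orders of magnitude.

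Direct detection first becomes relevant at one loop, where the amplitude is
proportional to the soft breaking $m_\chi^2$~\cite{loop}. Power counting gives
\begin{equation}
 F_{\rm loop}\sim\frac{\lambda_S}{8\pi^2}\frac{m_\chi^2}{m_3^2}
 \frac{\zeta\lambda_xv}{M_0^2}\sim10^{-6}\,{\rm GeV}^{-1},\qquad
 \sigma_{\rm SI}\simeq\frac{f_b^2m_N^4F_{\rm loop}^2}{4\pi v^2m_\chi^2}
 \sim10^{-51}\,{\rm cm}^2,
\end{equation}
where $f_b\simeq0.07$ is the $b$ quark fraction of the nucleon mass. This is
only an estimate, but it is three orders of magnitude below the LZ limit of
$2.2\times10^{-48}\,{\rm cm}^2$~\cite{LZ}.

\section{Vacuum stability and perturbativity}
\label{sec:stab}

\subsection{The global minimum}

The Cauchy--Schwarz inequality gives $|H|^2|\Phi|^2\ge v^2X_\eta^2/4$. Hence
\begin{equation}
 {\cal V}\ge\tfrac12\left(X^TM^2X-m_\Phi^2X_\eta^2\right)+m_\Phi^2|\Phi|^2
 +\tfrac12m_\chi^2\chi^2 ,
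\end{equation}
where $m_\Phi^2=M_0^2-(106\,{\rm GeV})^2>0$. The bracket is positive definite
if $m_\Phi^2(M^{-2})_{\eta\eta}<1$. From eq.~(\ref{M2}), with
$a\le(53\,{\rm GeV})^2$,
\begin{equation}
 m_\Phi^2(M^{-2})_{\eta\eta}=m_\Phi^2\left(\frac1{M_0^2-a}
 +\frac{\epsilon_1^2}{m_1^2}+\frac{\epsilon_2^2}{m_2^2}\right)<0.8 .
\end{equation}
Thus ${\cal V}\ge0$, with equality only at $X=\Phi=\chi=0$. Our vacuum is the
global minimum of the tree-level potential, and it is unique up to symmetries.

\subsection{Running couplings}

At large field values only the quartic terms matter. The field $\phi$ couples to
the others only through dimensionful terms, so $\lambda_\phi$ runs alone and
stays between 0.05 and 0.07. The remaining quartic potential is
\begin{align}
 V_4={}&\tfrac12\lambda_1|H|^4+\tfrac12\lambda_2|\Phi|^4+\lambda_3|H|^2|\Phi|^2
 +\lambda_4|H^\dagger\Phi|^2+\tfrac12\lambda_S|S|^4
 +(\lambda_{HS}|H|^2+\lambda_{\Phi S}|\Phi|^2)|S|^2\nonumber\\
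 &+\left[\tfrac12\lambda_5(H^\dagger\Phi)^2
 +(\lambda_6|H|^2+\lambda_7|\Phi|^2+\lambda_x|S|^2)H^\dagger\Phi+{\rm h.c.}\right].
\end{align}
We impose eq.~(\ref{V}) at $\mu=m_t$. Then
$\lambda_4=\lambda_5=\lambda_7=\lambda_{\Phi S}=0$, and over the whole family
\begin{equation}
 0.241\le\lambda_1\le0.25,\qquad 0<\lambda_6=M^2_{h\eta}/v^2<0.0075,\qquad
 0<\lambda_{HS}=n_h\lambda_x<0.0015 .
\end{equation}
The range for $\lambda_1$ contains the tree value $M^2_{hh}/v^2=0.249$, and also
the value 0.243 obtained with the SM matching correction~\cite{Buttazzo}.

Let $\tau=\ln(\mu/m_t)/16\pi^2$, so that $M_{\rm Pl}=1.2\times10^{19}$\,GeV is
at $\tau=0.246$. A dot denotes $d/d\tau$. We write $y$ and $w$ for the squares
of the top Yukawa coupling and the Yukawa coupling of $\Phi$, and neglect the
other Yukawa couplings. With the inputs of ref.~\cite{Buttazzo} at
$m_t=172.6$\,GeV,
\begin{equation}
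\begin{gathered}
 g_3^{-2}=0.737+14\tau,\qquad g^{-2}=2.38+6\tau,\qquad g'^{-2}=7.8-14\tau,\\
 \dot y=y\left(9y+w-16g_3^2-\tfrac92g^2-\tfrac{17}6g'^2\right),\qquad y(0)=0.87 .
\end{gathered}
\end{equation}
Initially $w<0.018\,y$. This persists, because
$d\ln(w/y)/d\tau=8(w-y)+2g'^2<0$. Up to a correction from $w$ below $0.2\%$,
\begin{equation}
 y=\frac{E}{1/0.87-9\int_0^\tau E\,d\tau'},\qquad
 E=\left(\frac{g_3^2}{g_3^2(0)}\right)^{8/7}\left(\frac{g^2}{g^2(0)}\right)^{3/4}
 \left(\frac{g'^2}{g'^2(0)}\right)^{-17/84}.
\end{equation}

Define $G=9g^2+3g'^2$, $A=\frac34(3g^4+2g^2g'^2+g'^4)$, $B=3g^2g'^2$,
$\gamma_H=3y-G/4$ and $\gamma_\Phi=3w-G/4$. The one-loop evolution is
\begin{align}
 \dot V_4={}&\tfrac12{\rm tr}\,(V_4'')^2
 +(\gamma_H\,H\!\cdot\!\partial_H+\gamma_\Phi\,\Phi\!\cdot\!\partial_\Phi)V_4
 +(\tfrac12A-6y^2)|H|^4\nonumber\\
 &+(\tfrac12A-6w^2)|\Phi|^4+(A-B-12yw)|H|^2|\Phi|^2+(B+12yw)|H^\dagger\Phi|^2,
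 \label{master}
\end{align}
where the derivatives are taken in canonically normalized real fields. All three
coefficients in the second line are positive up to the Planck mass. In
components, with $\bar\gamma=\gamma_H+\gamma_\Phi$ and
$N=10\lambda_6^2+10\lambda_7^2+4\lambda_6\lambda_7+2\lambda_x^2$,
\begin{align}
 \dot\lambda_1&=12\lambda_1^2+4\lambda_3^2+4\lambda_3\lambda_4+2\lambda_4^2+2\lambda_5^2
 +24\lambda_6^2+2\lambda_{HS}^2+4\gamma_H\lambda_1+A-12y^2,\nonumber\\
 \dot\lambda_3&=(\lambda_1+\lambda_2)(6\lambda_3+2\lambda_4)+4\lambda_3^2+2\lambda_4^2
 +2\lambda_5^2+4\lambda_6^2+4\lambda_7^2+16\lambda_6\lambda_7\nonumber\\
 &\quad+2\lambda_{HS}\lambda_{\Phi S}+2\bar\gamma\lambda_3+A-B-12yw,\nonumber\\
 \dot\lambda_4&=(2\lambda_1+2\lambda_2+8\lambda_3+4\lambda_4+2\bar\gamma)\lambda_4
 +8\lambda_5^2+N+B+12yw,\nonumber\\
 \dot\lambda_5&=(2\lambda_1+2\lambda_2+8\lambda_3+12\lambda_4+2\bar\gamma)\lambda_5+N,\nonumber\\
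 \dot\lambda_6&=(12\lambda_1+6\lambda_3+8\lambda_4+10\lambda_5+3\gamma_H+\gamma_\Phi)\lambda_6
 +(6\lambda_3+4\lambda_4+2\lambda_5)\lambda_7+2\lambda_{HS}\lambda_x,\nonumber\\
 \dot\lambda_x&=(2\lambda_3+4\lambda_4+6\lambda_5+4\lambda_S+4\lambda_{HS}+4\lambda_{\Phi S}
 +\bar\gamma)\lambda_x+6\lambda_6\lambda_{HS}+6\lambda_7\lambda_{\Phi S},\nonumber\\
 \dot\lambda_{HS}&=(6\lambda_1+4\lambda_S+4\lambda_{HS}+2\gamma_H)\lambda_{HS}
 +(4\lambda_3+2\lambda_4)\lambda_{\Phi S}+12\lambda_6\lambda_x+4\lambda_x^2,\nonumber\\
 \dot\lambda_S&=10\lambda_S^2+4\lambda_{HS}^2+4\lambda_{\Phi S}^2+8\lambda_x^2 .
 \label{rge}
\end{align}
The equations for $\lambda_2$, $\lambda_7$ and $\lambda_{\Phi S}$ follow by
exchanging $H\leftrightarrow\Phi$, $1\leftrightarrow2$, $6\leftrightarrow7$ and
$y\leftrightarrow w$. Without $S$ these are the standard two-doublet
equations~\cite{Branco}.

\subsection{Bounds up to the Planck mass}

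We enclose the trajectories of the whole family between explicit functions. Let
$d=0.87-y$ and $u=0.2\tan(5.5\tau)$, so that $\dot u=1.1+27.5u^2$. We claim
that for $0\le\tau\le0.246$ all quartic couplings are nonnegative, with the
upper bounds
\begin{equation}
\begin{gathered}
 \lambda_1\le0.25-0.48d+u,\qquad\lambda_2\le0.02+u,\qquad
 \lambda_3\le0.37+0.06d+u,\qquad\lambda_4\le0.01d+0.25u,\\
 \lambda_5\le0.05u,\qquad\lambda_x\le0.08+0.15u,\qquad\lambda_S\le0.14+0.3u,\qquad
 \lambda_{HS},\,\lambda_{\Phi S}\le0.0015+0.1u,\\
 \lambda_6+\lambda_7\le\Sigma\equiv0.0075\,e^{4.5\tau+0.6d}/\cos(5.5\tau),
\end{gathered}
\label{upper}
\end{equation}
and the lower bounds
\begin{equation}
\begin{gathered}
 \lambda_2\ge L_2\equiv0.02+0.8\tau,\qquad
 \lambda_3\ge L_3\equiv0.37+0.08d+0.45\tau,\\
 V_4>W\equiv\tfrac12L_1|H|^4\ \ \text{for all nonzero fields},\qquad
 L_1\equiv0.24-0.5d+0.55\tau .
\end{gathered}
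\label{lower}
\end{equation}
Since $L_1>0.01$ and $u<0.91$ on this interval, the claim implies that the
potential is bounded from below in every direction and that no quartic coupling
reaches 1.4.

The bounds hold at $\tau=0$. This is immediate for all but the last. For that
one, put $Y=H^\dagger\Phi+{\rm h.c.}$, use $|H|^2|\Phi|^2\ge Y^2/4$, and complete
the squares in $|S|^2$ and $Y$:
\begin{equation}
 V_4\ge\frac12\left(\lambda_1-\frac{2\lambda_6^2}{\lambda_3-2\lambda_x^2/\lambda_S}\right)|H|^4
 \ge\frac12(\lambda_1-0.0005)\,|H|^4 .
\end{equation}
When $H=0$, every term of $V_4$ is nonnegative and the sum is positive. It
remains to show that no bound can be the first to fail.

\emph{Signs.} Each of $\lambda_{4,\dots,7}$, $\lambda_x$, $\lambda_{HS}$ and
$\lambda_{\Phi S}$ has a nonnegative derivative when it vanishes and the others
are nonnegative. These couplings therefore cannot become negative. Also
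$\lambda_S$ increases.

\emph{Upper bounds.} Each right side in eq.~(\ref{rge}) is nondecreasing in the
other quartic couplings. When one coupling touches its upper bound, its
derivative is thus at most the value obtained by inserting eq.~(\ref{upper})
everywhere. In doing so we use $\lambda_{6,7}\le\Sigma$,
$4\lambda_6^2+4\lambda_7^2+16\lambda_6\lambda_7\le6\Sigma^2$ and
$N\le10\Sigma^2+2\lambda_x^2$. In each term we take the less favorable of
$w=0$ and $w=0.018\,y$. When $\lambda_6+\lambda_7=\Sigma$, we use
\begin{equation}
 \dot\lambda_6+\dot\lambda_7\le
 \left[12\left(\max(\lambda_1,\lambda_2)+\lambda_3+\lambda_4+\lambda_5\right)
 +9.06y-G\right]\Sigma+2(\lambda_{HS}+\lambda_{\Phi S})\lambda_x .
\end{equation}
Define the margin as the slope of the bound minus this largest derivative. A
bound with positive margin cannot be crossed.

\emph{Lower bounds on $\lambda_2$ and $\lambda_3$.} The inequality $V_4\ge W$
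implies $\lambda_1\ge L_1$. After dropping nonnegative terms, the margins are
\begin{align}
 \lambda_2:&\quad12L_2^2-GL_2+4L_3^2+A-12w^2-\dot L_2,\nonumber\\
 \lambda_3:&\quad6L_3(L_1+L_2)+4L_3^2+(6y-G)L_3+A-B-12yw-\dot L_3 .
\end{align}

\emph{Lower bound on $V_4$.} We use a maximum principle, which treats all field
directions at once. Suppose that $V_4-W$ first vanishes at a nonzero field
value. There $H\ne0$ and $\dot V_4-\dot W\le0$. The point is a minimum of
$V_4-W$, so the gradients agree and $V_4''\ge W''\ge0$. We bound
${\rm tr}\,(V_4'')^2$ from below by its two diagonal doublet blocks.

In the $H$ block, $W''$ has eigenvalues $L_1|H|^2\times(3,1,1,1)$. This block
therefore contributes at least $12L_1^2|H|^4$. The $4\times4$ block of $\Phi$
has trace
\begin{equation}
 (4\lambda_3+2\lambda_4)|H|^2+6\lambda_2|\Phi|^2+6\lambda_7Y+4\lambda_{\Phi S}|S|^2
 \ge4\ell\,|H|^2,\qquad\ell\equiv L_3-\frac{3\Sigma^2}{2L_2}>0 ,
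\end{equation}
where we used $|Y|\le2|H||\Phi|$ and minimized over $|\Phi|$. By the
Cauchy--Schwarz inequality it contributes at least $4\ell^2|H|^4$. Since the
gradients agree, the anomalous dimension term in eq.~(\ref{master}) equals
$4\gamma_HW$. Dropping the second line of that equation, we get
\begin{equation}
 \dot V_4-\dot W\ge\tfrac12|H|^4
 \left[12L_1^2+(12y-G)L_1+4\ell^2+A-12y^2-\dot L_1\right].
 \label{maxp}
\end{equation}
The bracket is the last margin. If it is positive, we have a contradiction.

\begin{table}[t]
\begin{tabular}{|l|cccccccc|}
\hline
$\tau$&0&0.02&0.04&0.08&0.12&0.16&0.20&0.246\\
\hline
$y$&0.870&0.660&0.533&0.383&0.296&0.238&0.196&0.161\\
$-\dot y$&14.02&7.89&5.14&2.74&1.74&1.21&0.90&0.67\\
$G$&4.17&4.00&3.85&3.60&3.39&3.23&3.11&3.02\\
$A$&0.490&0.453&0.421&0.370&0.333&0.307&0.289&0.280\\
$B$&0.162&0.160&0.158&0.157&0.158&0.162&0.168&0.179\\
$u$&0&0.022&0.045&0.094&0.155&0.242&0.393&0.904\\
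$\Sigma$&0.0075&0.0094&0.011&0.016&0.023&0.035&0.061&0.161\\
\hline
upper, $\lambda_1$&0.10&0.41&0.34&0.12&0.05&0.24&1.1&7.3\\
upper, $\lambda_2$&0.14&0.13&0.14&0.18&0.27&0.51&1.2&6.9\\
upper, $\lambda_3$&0.04&0.10&0.18&0.26&0.27&0.27&0.50&4.4\\
upper, $\lambda_4$&0.07&0.06&0.05&0.06&0.09&0.17&0.42&2.3\\
upper, $\lambda_5$&0.04&0.04&0.03&0.03&0.03&0.03&0.05&0.16\\
upper, $\lambda_6+\lambda_7$&1.7&0.71&0.63&0.92&0.77&0.73&0.72&0.61\\
upper, $\lambda_x$&0.014&0.04&0.06&0.08&0.11&0.19&0.43&2.3\\
upper, $\lambda_S$&0.08&0.06&0.05&0.05&0.09&0.25&0.77&4.9\\
upper, $\lambda_{HS},\lambda_{\Phi S}$&0.07&0.05&0.05&0.04&0.03&0.04&0.08&0.58\\
\hline
lower, $\lambda_2$&0.16&0.15&0.14&0.14&0.18&0.26&0.37&0.54\\
lower, $\lambda_3$&0.11&0.16&0.12&0.06&0.07&0.14&0.25&0.41\\
lower, $V_4$&0.60&0.06&0.05&0.27&0.47&0.60&0.65&0.25\\
\hline
\end{tabular}
\caption{Inputs (top block) and margins of the bounds (\ref{upper}) and
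(\ref{lower}). The margin for $\lambda_6+\lambda_7$ is divided by $\Sigma$.}
\label{tab:rg}
\end{table}

The claim is now reduced to the positivity of twelve explicit functions of
$\tau$, none of which depends on $m_\chi$, $r$ or $\lambda_x$. They are listed in
table~\ref{tab:rg}, and all are positive. We also evaluated intermediate points
where a margin changes quickly or passes through a minimum. The bracket in
eq.~(\ref{maxp}) has its minimum of 0.03 near $\tau=0.03$, and the margin for
$\lambda_1$ has its minimum of 0.05 near $\tau=0.11$. This tabulation is the one
numerical step of the argument. It is a check on a grid, without interval
arithmetic.

The stabilization comes from $\lambda_3$. It does not rely on a singlet threshold
correction, which is the reason ref.~\cite{CT} needed a second scalar above
140\,GeV. We have not included two-loop terms. In the SM they make the Higgs
quartic less negative at high scales, so we expect them to help.

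\section{LEP and LHC anomalies}
\label{sec:coll}

The CMS and ATLAS diphoton excesses at 95.4\,GeV have a combined local
significance of $3.1\sigma$~\cite{BHW}. LEP saw a $2.3\sigma$ excess in
$Zb\bar b$ at a compatible mass~\cite{LEP}, whose interpretation is
disputed~\cite{Janot}. Relative to a SM Higgs boson of the same mass, the rates
are~\cite{BHW,Cao}
\begin{equation}
 \mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08},\qquad\mu_{\rm LEP}=0.117\pm0.057 .
 \label{data}
\end{equation}

\subsection{Fitting the excesses}

The states $h_1$ and $h_2$ have universal couplings $\ct$ and $\st$, except that
their $b$ couplings carry the further factors
\begin{equation}
 \xi_1=1+\zeta\epsilon_1/\ct=0.91,\qquad\xi_2=1+\zeta\epsilon_2/\st=0.55 .
\end{equation}
Because $\zeta$ is large, percent-level mixing with $\eta$ is enough. This is why
the fit needs only $\lambda_6<0.0075$ and does not spoil the running.

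The SM branching ratios into $b\bar b$ are 0.58 and 0.80 at the two masses. The
total widths are therefore $\ct^2D_1$ and $\st^2D_2$ times their SM values, with
$D_1=0.42+0.58\,\xi_1^2=0.900$ and $D_2=0.20+0.80\,\xi_2^2=0.442$. For $h_2$ we
obtain
\begin{equation}
 \mu_{\gamma\gamma}=\st^2/D_2=0.20,\qquad\mu_{\rm LEP}=\st^2\xi_2^2/D_2=0.062,
\end{equation}
both within $1\sigma$ of eq.~(\ref{data}). For $h_1$ the signal strengths are
$\ct^2\xi_1^2/D_1=0.84$ in $b\bar b$ and $\ct^2/D_1=1.01$ in the other channels.
None of these numbers depends on $m_\chi$, $r$ or $\lambda_x$.

Two loop effects are left out of these formulas. The $\Phi^\pm$ loop adds about
$\lambda_3v^2/6M_0^2\simeq0.1$ to a SM diphoton amplitude near $-6$, which lowers
both diphoton rates by $3-4\%$. The reduced $b$ loop raises the gluon fusion rate
of $h_2$ by a similar amount.

For $h_1$, the largest pulls against the averages of ref.~\cite{PDG} are
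$1.3\sigma$ in $b\bar b$, measured as $0.99\pm0.12$, and $2.0\sigma$ in
$\gamma\gamma$, measured as $1.10\pm0.06$. The SM itself has a pull of
$1.7\sigma$ in the latter.

\subsection{Searches for the new states}

The doublet $\Phi$ couples to no right-handed fermion except $b_R$. It therefore
gives no tree-level flavor-changing neutral currents and no one-loop contribution
to $b\to s\gamma$, and it has negligible decays to $\tau$ leptons. The equal
masses of $A^0$ and $\Phi^\pm$ protect the $T$ parameter. The decays
$t\to\Phi^+b$, $A^0\to Zh_3$ and $h_4\to h_1h_3$ are closed throughout
eq.~(\ref{family}), so there are no resonant mono-$Z$ or mono-Higgs signals from
these cascades.

The main collider signal is production of $A^0$, $h_3$ and $h_4$ in association
with $b$ quarks. For decays to $b\bar b$, the CMS Run 1 limits on $\tan\beta$ in a
supersymmetric benchmark range from 14 to 50~\cite{CMS1}. Our $\zeta=8$ gives
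about a third of the rate at $\tan\beta=14$. The rate for invisible decays is set
by $R_{\rm inv}$ in table~\ref{tab:dm}. We have not recast the Run 2 searches in
these two channels~\cite{CMS2,ATLASbb}. The second may be sensitive to the
heavier points with $r=1.3$, while the rates at $r=1.2$ are about ten times
smaller.

\subsection{Gamma-ray lines}

The DM annihilates through the direction $n$, which barely couples to $W$ bosons,
top quarks or $\Phi^\pm$. The diphoton amplitude is
\begin{equation}
 b_\gamma=\tfrac13\zeta\,A_{1/2}(s/4m_b^2)+n_h\,b_\gamma^{\rm SM},\qquad
 A_{1/2}(z)\simeq\frac2z\left[1-\tfrac14(\ln4z-i\pi)^2\right],
\end{equation}
where $b_\gamma^{\rm SM}\simeq-6$ and the second form holds for $z\gg1$. For
$\sqrt s\ge80$\,GeV and a loop mass $m_b\le4.8$\,GeV, this gives
$|b_\gamma|/\zeta<0.11$. Hence
\begin{equation}
 \frac{\sigma_{\gamma\gamma}}{\sigma_{b\bar b}}
 =\frac{\alpha_{\rm em}^2\,s}{128\pi^3v^2c_b}\,\frac{|b_\gamma|^2}{\zeta^2}
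 \lesssim10^{-6}.
\end{equation}
For the Higgs portal $|b_\gamma|/\zeta$ is replaced by $|b_\gamma^{\rm SM}|$, so
our line is weaker by a factor above $10^3$. Its cross section is at most about
$10^{-32}\cms$. This is far below the strongest limit of ref.~\cite{Foster},
$6\times10^{-30}\cms$. In comparison, the 96\,GeV models of ref.~\cite{CT}
predict $(0.5-1.1)\times10^{-28}\cms$.

\section{Conclusion}
\label{sec:concl}

A pNGB explanation of the GC excess does not require the Higgs resonance. If the
radial mode mixes with a doublet that couples to $b$ quarks, the annihilation rate
is no longer tied to the invisible Higgs width, and the direct detection
cancellation is kept. The window of $64-67$\,GeV is then replaced by the range
$40-65$\,GeV, with a mediator $20-30\%$ heavier than $2m_\chi$. The cross section
today can be as low as a third of the thermal value.

The same doublet lowers the $b$ coupling of a 95\,GeV singlet and stabilizes the
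Higgs quartic. The cosmic ray signal, the collider excesses and stability up to the
Planck mass are thus obtained at the same parameter points. This takes five real
fields beyond the minimal model, none of them colored.

The abundance was computed in the freeze-out approximation and the running at one
loop. The alignment in eq.~(\ref{M2}) is assumed, and a full collider recast
remains to be done. The model predicts doublet states at $180-215$\,GeV that decay
to $b$ quarks, and a mostly invisible scalar at $(2.4-2.6)\,m_\chi$. Observation
of a gamma-ray line accompanying the GC excess would rule it out.

\end{document}
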